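\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Br}{Br}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}

\title[Purity for non-stable $K_1$-functors]
{Purity for non-stable $K_1$-functors of regular local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

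\begin{abstract}
Let $R$ be a regular local ring, possibly ramified of mixed characteristic, let $K$ be its fraction field,
and let $G$ be a reductive $R$-group. We show that the semilocal Serre--Grothendieck conjecture implies that
every $\cR$-equivalence class of $G(K)$ meets $G(R)$. We prove this purity statement unconditionally for
simply connected and adjoint classical groups, provided that $2$ and the periods of the algebras involved are
invertible in $R$. If such a group is simply connected and has a strictly proper parabolic subgroup, it follows that
$K_1^G(R)\to K_1^G(K)$ is onto and that, for henselian $R$, the Whitehead groups over $K$ and over the
residue field are isomorphic.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a reductive group scheme over a commutative ring $R$, and let $P$ be a parabolic subgroup of $G$.
The $R$-points of the unipotent radicals of $P$ and of an opposite parabolic subgroup generate the elementary
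subgroup $E_P(R)$. The quotient $K_1^{G,P}(R)=G(R)/E_P(R)$ is called the non-stable $K_1$-functor, or the Whitehead
group, of $G$. We call $P$ strictly proper if it contains no non-trivial semisimple normal subgroup of $G$.

For a field $K$, let $G(K)/\cR$ be the group of classes for Manin's $\cR$-equivalence, which identifies points
joined by a rational curve. If $G$ is semisimple and simply connected and $P$ is strictly proper, then
by~\cite[Th. 7.2]{Gi}
\begin{equation}\label{eq:K1R}
K_1^{G,P}(K)=G(K)/\cR .
\end{equation}

Let $R$ be a regular semilocal domain with fraction field $K$. According to the Serre--Grothendieck conjecture,
a $G$-torsor over $R$ which has a $K$-point should be trivial. Gille and Stavrova~\cite{GSt,GS-dvr} study an
analogous problem in degree one, namely, the comparison of $K_1^{G,P}(R)$ with $K_1^{G,P}(K)$.
This paper is about the surjectivity half of that problem. We say that \emph{purity holds for $G$ over $R$} if the map
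$$
G(R)\to G(K)/\cR
$$
is onto.

If $R$ contains a field, purity was proved in~\cite{GSt} for all groups having a strictly proper parabolic subgroup,
and in several other cases. For an arbitrary discrete valuation ring it was proved in~\cite[Th. 1.4]{GS-dvr} for
simply connected groups having a strictly proper parabolic subgroup. The first proof uses Panin's geometric
presentation of a smooth variety, and the second one uses the completion at the maximal ideal. Neither applies
to a ramified regular local ring of dimension $\ge 2$. For such rings the analogy with algebraic $K$-theory is not
a safe guide, since Gersten's conjecture fails for them~\cite{Feld,OAI}.

Our first result says that purity is a consequence of the Serre--Grothendieck conjecture.

\begin{thm}\label{thm:GS}
Let $R$ be a regular semilocal domain, and let $G$ be a reductive $R$-group. Assume that every Zariski locally
trivial $G$-torsor over a semilocal ring of a smooth affine $R$-curve is trivial. Then purity holds for $G$ over $R$.
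\end{thm}

Liu~\cite{Liu} has proved the Serre--Grothendieck conjecture for all Noetherian semilocal rings which are flat and
geometrically regular over a Dedekind ring or a field. Hence the hypothesis of Theorem~\ref{thm:GS} is satisfied
by every $G$ over such a ring. Our second result concerns arbitrary regular local rings.

Assume that $2\in R^\times$. Let $(A,\sigma)$ be an Azumaya algebra with involution over $R$, so that the center
$Z$ of $A$ is either $R$ or a quadratic \'etale $R$-algebra. According to the type of $\sigma$, it gives rise to
one of the groups
\begin{equation}\label{eq:list}
\SU(A,\sigma),\qquad \Sp(A,\sigma),\qquad \Spin(A,\sigma).
\end{equation}
We call a simply connected semisimple group \emph{classical} if it is a product of Weil restrictions of such groups
along finite \'etale extensions of $R$. This covers all forms of types $A_n$, $B_n$, $C_n$, $D_n$ except the
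trialitarian forms of $D_4$~\cite{CaF}. We call it \emph{tame} if, moreover, the period of each of the
algebras $A$, that is, its order in $\Br(Z)$, is invertible in $R$. This is a condition on the factors of
type $A_n$ only. An adjoint group is called classical if its simply connected cover is classical.

\begin{thm}\label{thm:main}
Let $R$ be any regular local ring such that $2\in R^\times$. Let $G$ be either a tame simply connected classical
$R$-group or an adjoint classical $R$-group. Then purity holds for $G$ over $R$.

Purity also holds for $G=\SL_1(A)$, with no assumption on $2$, if $A$ is an Azumaya $R$-algebra whose period is
invertible in $R$.
\end{thm}

No isotropy is required here. For Whitehead groups we obtain the following.

\begin{cor}\label{cor:K1}
Let $R$ be a regular local ring with fraction field $K$ such that $2\in R^\times$. Let $G$ be a simply connected
semisimple $R$-group with a strictly proper parabolic subgroup $P$. Assume either that $G$ is classical and tame,
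or that $G$ has type $E_8$ and a Levi subgroup of $P$ has no factor of type $E_6$ or $E_7$.
Then $K_1^{G,P}(R)\to K_1^{G,P}(K)$ is surjective.
\end{cor}

The second case includes the Tits index $E_{8,1}^{91}$. The next statement solves, for these groups, the
specialization problem, which was solved in~\cite{GSt} for rings containing a field.

\begin{cor}\label{cor:hens}
In the setting of Corollary~\ref{cor:K1}, assume that $R$ is henselian, with residue field $k$. Then the natural maps
$$
K_1^{G,P}(k)\longleftarrow G(R)/\cR\longrightarrow K_1^{G,P}(K)
$$
are isomorphisms, where $G(R)/\cR$ is the $\cR$-equivalence class group defined in~\cite{GSt}.
\end{cor}

\begin{cor}\label{cor:SK1}
Let $R$ be a regular local ring with fraction field $K$, and let $A$ be an Azumaya $R$-algebra whose period is
invertible in $R$. Then every element of $A_K^\times$ of reduced norm $1$ is a product of an element of $A^\times$
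and of commutators. In particular, $SK_1(A)\to SK_1(A_K)$ is surjective.
\end{cor}
\begin{proof}
By Voskresenskii's theorem~\cite[\S 18.2]{Vos} we have $SK_1(A_K)=\SL_1(A)(K)/\cR$, so Theorem~\ref{thm:main} applies.
\end{proof}

These results do not settle the whole problem. For the other exceptional groups, and for the residue characteristics
excluded above, we obtain purity over ramified rings only under the hypothesis of Theorem~\ref{thm:GS}.
Apart from Corollary~\ref{cor:hens}, we do not consider injectivity.

To prove Theorem~\ref{thm:GS}, we use a point of $G(R_f)$ as the transition function of a torsor on the smooth
curve $x(x-1)=fy$, a relative version of Danielewski's surface. To prove Theorem~\ref{thm:main}, we show that
this torsor is trivial. The main geometric input is the method of Tursunbaev~\cite{Tur}, who combined Gabber's
alterations with a moving lemma going back to Levine--Morel and Panin--Pimenov, and deduced the
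Serre--Grothendieck conjecture for the groups $\SO(q)$. We also use semilocal versions of the theorem of
Bayer-Fluckiger and Lenstra~\cite{BL} and of the norm principle of Gille and Merkurjev~\cite{Gi97,Mer}.

\section{Preliminary lemmas}

For a semilocal ring $B$ and a non-empty finite set of variables $\mathbf t$, we denote by $B(\mathbf t)$ the
localization of $B[\mathbf t]$ at the polynomials whose coefficients generate the unit ideal. This is a semilocal
ring with infinite residue fields. If $B$ is a regular domain, then so is $B(\mathbf t)$.

Let $B$ be a regular semilocal domain, and let $G$ be a reductive $B$-group. We use the following two known results.
\begin{enumerate}
\item[(F1)] The restrictions of a $G$-torsor over $\PP^1_B$ to any two sections are isomorphic.
This is due to Panin and Stavrova, see~\cite[Th. 3.5]{CF}.
\item[(F2)] Let $C$ be a smooth affine $B$-curve with a section $s$, and let $W\subset C$ be a closed subscheme which is
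finite over $B$. If a $G$-torsor over $C$ is trivial over $C\setminus W$, then its restriction to $s$ is trivial.
This is the section theorem of~\cite{GL}.
\end{enumerate}

\begin{lem}\label{lem:Bt}
Let $B$ and $G$ be as above. A $G$-torsor $T$ over $B$ which is trivial over $B(\mathbf t)$ is trivial.
\end{lem}
\begin{proof}
By induction we can assume that there is only one variable. Then $T$ is trivial over an open subset
of $\mathbb A^1_B$ which meets every fiber. Its complement $W$ in $\PP^1_B$ is finite over $B$ and contains
the section $\infty$. Since $W$ has finitely many closed points, it lies in an affine open subset
$C\subset\PP^1_B$. Now apply (F2) to $T\times_B C$ and $s=\infty$.
\end{proof}

\begin{lem}\label{lem:comp}
Let $G$ be an adjoint or simply connected semisimple group over a domain $B$. Then every $G$-torsor $T$ is a
fiberwise dense open subscheme of a smooth projective $B$-scheme.
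\end{lem}
\begin{proof}
Let $G_0$ be the split form of $G$ over $\ZZ$, let $r$ be its rank, and let $\Delta$ be the group of its diagram
automorphisms. We recall the standard compactification $M_0$ of $G_0$; see~\cite{DCS,Li} for the theory over $\ZZ$
and~\cite{MT} for the quotient construction below.

If $G_0$ is adjoint, then $M_0$ is its wonderful compactification. Let $G_0$ be simply connected, with a split
maximal torus $S_0$, and let $X$ be the wonderful compactification of its adjoint group. The non-degenerate locus
$V$ of the Vinberg monoid of $G_0$ is an $S_0$-torsor over $X$. It has a smooth $S_0$-equivariant morphism to
$\mathbb A^r$, on which $S_0$ acts through the simple roots, and the fiber over $(1,\dots,1)$ is $G_0$.
Choose a $\Delta$-invariant regular projective subdivision of the Weyl chamber~\cite{CTHS}. It defines a smooth
toric $S_0$-scheme $\Theta$ which is projective over $\mathbb A^r$. Put $M_0=(V\times_{\mathbb A^r}\Theta)/S_0$.

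In both cases $M_0$ is smooth and projective over $\ZZ$, the open subscheme $G_0$ is fiberwise dense, and the action
of $G_0\rtimes\Aut(G_0)$ on $G_0$ extends to $M_0$. The boundary of $M_0$ supports an ample divisor, and the sum of its
$\Delta$-translates is an invariant ample divisor. The pair $(G,T)$ is an \'etale form of $(G_0,G_0)$, whose
automorphism group is $G_0\rtimes\Aut(G_0)$. The corresponding twist of $M_0$ has the required properties.
\end{proof}

For $\ell=2$ and for quadrics, the following lemma and its proof are due to
Tursunbaev~\cite[Lemma 2.1 and \S 4]{Tur}. We repeat the argument in the generality that we need.

\begin{lem}\label{lem:index}
Let $B$ be a regular semilocal domain of characteristic $0$, essentially of finite type over $\ZZ$, and let
$\ell$ be a prime invertible in $B$. Let $M$ be a smooth projective $B$-scheme of constant relative dimension having a
point over $F=\Frac B$, and let $T\subset M$ be a fiberwise dense open subscheme. Then, for some $\mathbf t$, there is a
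finite \'etale $B(\mathbf t)$-algebra $B'$ of degree prime to $\ell$ such that $T(B')\neq\emptyset$.
\end{lem}
\begin{proof}
Call a projective $B$-scheme $Y$ with a $B$-morphism to $M$ \emph{admissible} if $Y\to\Spec B$ is a local complete
intersection morphism of virtual relative dimension $0$, and $Y_F$ is finite of degree prime to $\ell$.

Spread $M$ out over a finitely generated $\ZZ[1/\ell]$-algebra of which $B$ is a localization, and take the closure of
the given $F$-point. By Gabber's theorem~\cite[Exp. X, Th. 2.4]{ILO}, an integral separated flat
$\ZZ[1/\ell]$-scheme of finite type has a projective alteration of degree prime to $\ell$ with a regular source.
Apply this to the closure and localize back to $B$. Since a morphism of finite type between regular schemes is a local
complete intersection morphism, we obtain an admissible scheme.

Let $Y$ be admissible, and let $d$ be the maximal dimension of its closed fibers. Embed $Y$ into
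$Q=M\times_B\PP^N_B$, $N\ge 1$, and let $c$ be the relative dimension of $Q$. Then $Y$ is regularly embedded of
codimension $c$. Hence the blow-up $\tilde Q$ of $Q$ along $Y$ is a local complete intersection over $B$ of virtual relative
dimension $c$, and the exceptional divisor $E$ is a $\PP^{c-1}$-bundle over $Y$. Let $L$ be an ample class on $Q$.
Choose a multiple $m$ of $\ell$ such that $mL-E$ is very ample on $\tilde Q$. In the corresponding projective
embedding, intersect $\tilde Q_{B(\mathbf t)}$ with $c$ hyperplanes whose coefficients are the independent
variables $\mathbf t$. Denote the result by $Y'$.

The equation of each of these hyperplanes is a non-zero divisor on the intersection of the previous ones, since its
coefficients, as a polynomial in the new variables, generate the unit ideal. Therefore $Y'$ is a local complete intersection
of virtual relative dimension $0$ over $B(\mathbf t)$. Its generic fiber is finite of degree
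$$
(mL-E)^c=m^cL^c-\deg Y_F\equiv-\deg Y_F\pmod\ell .
$$
So $Y'$ is admissible over $B(\mathbf t)$. The closed fibers of $E$ have dimension $\le d+c-1$, and those of
$\tilde Q\setminus E$ have dimension $\le c$. Hence the closed fibers of $Y'$ have dimension $\le\max(0,d-1)$.

After finitely many steps we have $d=0$. Apply the construction once more. Now $E$ and the preimage of $M\setminus T$
have closed fibers of dimension $\le c-1$, so $Y'$ does not meet them. The scheme $\tilde Q\setminus E$ is smooth over
the base, so by Bertini's theorem and the Jacobian criterion $Y'$ is \'etale at all points of its closed fibers. Being
proper, it is finite \'etale, and it maps to $T$.
\end{proof}

The next lemma is proved by Scharlau's transfer, as in the field case~\cite{BL}.

\begin{lem}\label{lem:odd}
Let $B$ be a semilocal ring with infinite residue fields such that $2\in B^\times$, and let $B'$ be a finite \'etale
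$B$-algebra of odd degree. Let $h,h'$ be unimodular hermitian spaces over an Azumaya $B$-algebra with involution
$(A,\sigma)$. If $h$ and $h'$ are similar (resp. isometric) over $B'$, then they are similar (resp. isometric).
\end{lem}
\begin{proof}
Let $2m+1$ be the degree of $B'$, and let $h'_{B'}\cong\lambda h_{B'}$ with $\lambda\in B'^\times$. Since the residue fields
are infinite, we can multiply $\lambda$ by the square of a unit so that $B'=B[\lambda]$. Define a $B$-linear form $s$ on $B'$ by
$s(1)=1$ and $s(\lambda^i)=0$ for $1\le i\le 2m$. As $\lambda$ is a unit, the bilinear forms $b(x,y)=s(xy)$
and $b_\lambda(x,y)=s(\lambda xy)$ are unimodular. The elements $\lambda,\dots,\lambda^m$ span a totally isotropic
summand for $b$, and $1,\dots,\lambda^{m-1}$ span one for $b_\lambda$. Hence $b\cong\langle u\rangle\perp m\mathbb H$
and $b_\lambda\cong\langle v\rangle\perp m\mathbb H$, where $u,v\in B^\times$ and $\mathbb H$ is the hyperbolic plane.

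The transfer along $s$ gives $b\otimes h'\cong b_\lambda\otimes h$. The modules underlying $h$ and $h'$ have the same
rank, so they are isomorphic, and $\mathbb H\otimes h'\cong\mathbb H\otimes h$. Unimodular hermitian spaces over
$(A,\sigma)$ satisfy cancellation~\cite[Th. 3.4.2]{Kel}, whence $uh'\cong vh$. If $h'_{B'}\cong h_{B'}$, then the transfer of
this isometry gives $b\otimes h'\cong b\otimes h$, and in the same way $uh'\cong uh$.
\end{proof}

Let $H$ be an affine group scheme of finite presentation over a semilocal ring $B'$. We say that $g\in H(B')$ is
\emph{$\cR$-trivial} if there is a morphism $\gamma$ to $H$, defined on an open neighborhood of the sections $0$ and $\infty$ of
$\PP^1_{B'}$, such that $\gamma(0)=g$ and $\gamma(\infty)=1$. These elements form a subgroup.

Over a field, the following lemma is the norm principle of Gille and Merkurjev~\cite{Gi97,Mer}. Our proof uses
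patching over the projective line, in the manner of Panin's work on the Serre--Grothendieck conjecture~\cite{Pan}.

\begin{lem}\label{lem:norm}
Let $B$ be a regular semilocal domain with infinite residue fields. Let
$$
1\to G\to H\xrightarrow{\mu}S\to 1
$$
be an exact sequence of reductive $B$-groups, where $S$ is a torus. Let $B'$ be a finite \'etale $B$-algebra, and let
$g\in H(B')$ be $\cR$-trivial. Then $N_{B'/B}(\mu(g))\in\mu(H(B))$.
\end{lem}
\begin{proof}
Let $\gamma$ be as in the definition. It is defined outside a closed subscheme $W'\subset\PP^1_{B'}$ which is
disjoint from $0$ and $\infty$, and hence is finite over $B$. Let $q:\PP^1_{B'}\to\PP^1_B$ be the projection.

We are free to replace $\gamma(t)$ by $\gamma(ct)$ for any $c\in B'^\times$. Let $k$ be a residue field of $B$. Then
$B'\otimes_B\bar k=\bar k^n$, and $W'$ determines $n$ finite subsets $W_1,\dots,W_n$ of $\bar k^\times$. The
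condition that the sets $c_i^{-1}W_i$ be pairwise disjoint is an open dense condition on $c=(c_1,\dots,c_n)$.
Since the residue fields are infinite, some $c\in B'^\times$ satisfies it for all $k$. After this replacement the finite
morphism $W'\to\PP^1_B$ is a closed immersion on the closed fibers, and so it is a closed immersion by Nakayama's lemma.
Let $W$ be its image. As $q$ is finite \'etale, we have $q^{-1}(W)=W'\sqcup W''$. Put $V=\PP^1_{B'}\setminus W''$.
Then $V$ and $\PP^1_B\setminus W$ form an elementary Nisnevich covering of $\PP^1_B$.

Put $r=\mu(\gamma)$ and $\rho=N_{B'/B}(r)\in S(\PP^1_B\setminus W)$. Splitting off the diagonal factor of
$B'\otimes_BB'$, we write $q^*\rho=r\cdot r_1$, where the value of $r_1$ at a geometric point $v$ is the product of the values
of $r$ at the other points of $q^{-1}(q(v))$. If $v\in V$, none of these other points lies in $W'$. Hence $r_1\in S(V)$.

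Consider the right $G$-torsors $\mu^{-1}(\rho)$ over $\PP^1_B\setminus W$ and $\mu^{-1}(r_1)$ over $V$. Left
multiplication by $\gamma$ identifies their restrictions to $V\setminus W'$, so they patch to a $G$-torsor over $\PP^1_B$.
Its restriction to $\infty$ is $\mu^{-1}(1)$, and its restriction to $0$ is $\mu^{-1}(N_{B'/B}(\mu(g)))$.
By (F1) the latter has a $B$-point.
\end{proof}

Let $\Iso(A,\sigma)$ be the group of isometries $\{g:\sigma(g)g=1\}$, and let $\Iso(A,\sigma)^\circ$ be its identity
component. For each simply connected group $G$ under consideration we fix an exact sequence as in Lemma~\ref{lem:norm}:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c}
G & H & S & \mu\\ \hline
\SL_1(A) & \GL_1(A) & \Gm & \Nrd\\
\SU(A,\sigma) & \Iso(A,\sigma) & R^1_{Z/B}\Gm & \Nrd\\
\Sp(A,\sigma) & \Iso(A,\sigma) & 1 & 1\\
\Spin(A,\sigma) & (G\times\Gm)/\mu_2 & \Gm & (g,z)\mapsto z^2
\end{array}
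\end{equation}
In the last three rows $2$ is assumed to be invertible. In the last row $H$ is the Clifford group, which is an
extension of $\Iso(A,\sigma)^\circ$ by $\Gm$.

\begin{lem}\label{lem:Rtriv}
Let $H$ be one of the groups in~\eqref{eq:table} over a semilocal ring $B'$ with infinite residue fields. Then
every $g\in H(B')$ is $\cR$-trivial.
\end{lem}
\begin{proof}
For $\GL_1(A)$, take $\gamma(t)=(t+g)/(t+1)$.

Consider the group $\Iso(A,\sigma)^\circ$. The Cayley transform $a\mapsto(1-a)(1+a)^{-1}$ identifies the scheme of skew
elements $a$ such that $1+a$ is invertible with a fiberwise dense open subscheme $\Omega$ of this group.
Thus $\Omega$ is open in an affine space. Since the residue fields are infinite, the fiberwise dense open subscheme
$\Omega\cap g\Omega^{-1}$ has a $B'$-point, and so $g$ is a product of two elements of $\Omega(B')$.
These are $\cR$-trivial, as is shown by $\gamma(t)=(t+1-a)(t+1+a)^{-1}$. This settles the second and the third rows.

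In the last row, join the image of $g$ to $1$ in $\Iso(A,\sigma)^\circ$. By Hilbert's Theorem 90 this curve lifts to $H$
over the semilocal ring of $\PP^1_{B'}$ along $0$ and $\infty$. The endpoints of the lift differ from $g$ and $1$ by
units of $B'$. They can be corrected by a factor $(u_\infty t+u_0)/(t+1)$ with $u_0,u_\infty\in B'^\times$.
\end{proof}

\section{Proof of the main results}

Let $R$ be a regular semilocal domain with fraction field $K$, let $G$ be a reductive $R$-group, and let
$g\in G(K)$. Choose $0\neq f\in R$ such that $g\in G(R_f)$, and put
$$
C=\Spec R[x,y]/\bigl(x(x-1)-fy\bigr).
$$
We have $C_f=\Spec R_f[x]$. The closed subscheme $f=0$ is the disjoint union of the two subschemes $D_i=\{f=0,\ x=i\}$,
$i=0,1$. Along them the derivative $2x-1$ of the equation equals $\pm1$. Hence $C$ is a smooth affine $R$-curve, and
in particular it is regular. It is integral, because its generic fiber is.

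The open subschemes $U_0=C\setminus D_1$ and $U_1=C\setminus D_0$ cover $C$, and $U_0\cap U_1=C_f$. The section
$e_i=(i,0)\in C(R)$ factors through $U_i$. Let $B$ be the semilocal ring of $C$ at the closed points of $e_0$ and $e_1$. Glue
the trivial $G$-torsors over $U_0$ and $U_1$ by means of the constant transition function
$g\in G(R_f)\subseteq G(C_f)$, and let $T_g$ be the restriction of the resulting torsor to $B$.

\begin{lem}\label{lem:Tg}
If $T_g$ is trivial, then $g$ is $\cR$-equivalent in $G(K)$ to an element of $G(R)$.
\end{lem}
\begin{proof}
A trivialization of $T_g$ provides $h_i\in G(U_i\times_C\Spec B)$, $i=0,1$, such that
\begin{equation}\label{eq:split}
g=h_0^{-1}h_1\quad\text{in } G(B_f).
\end{equation}
Since $e_i$ factors through $U_i\times_C\Spec B$, we can put $a_i=h_i(e_i)\in G(R)$.

The generic points of $e_0$ and $e_1$ are the points $x=0$ and $x=1$ of $C_K=\mathbb A^1_K$, and both of them lie in
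$\Spec B_f$. Hence $\gamma(x)=a_0^{-1}h_1(x)$ is a rational map from $\mathbb A^1_K$ to $G_K$ which is defined at $0$ and $1$.
Evaluating~\eqref{eq:split} at $x=0$, we get $\gamma(0)=g$. On the other hand, $\gamma(1)=a_0^{-1}a_1\in G(R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GS}]
The torsor $T_g$ is Zariski locally trivial by construction. By the assumption it is trivial, and Lemma~\ref{lem:Tg} applies.
\end{proof}

\begin{lem}\label{lem:triv}
Let $R\subseteq B$ be regular semilocal domains of characteristic $0$, essentially of finite type over $\ZZ$, and let
$e:B\to R$ be a homomorphism of $R$-algebras. Let $G$ be an $R$-group of one of the following kinds:
\begin{enumerate}
\item[(a)] a group from the first column of~\eqref{eq:table}, where the period of $A$ is invertible in $R$,
and $2\in R^\times$ unless $G=\SL_1(A)$;
\item[(b)] the adjoint group of one of the groups~\eqref{eq:list}, where $2\in R^\times$.
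\end{enumerate}
Let $T$ be a $G$-torsor over $B$ which is trivial over $\Frac B$ and along $e$. Then $T$ is trivial.
\end{lem}
\begin{proof}
The homomorphism $e$ extends to $B(\mathbf t)\to R(\mathbf t)$. By Lemma~\ref{lem:Bt} we can replace $R$ and $B$ by
$R(\mathbf t)$ and $B(\mathbf t)$. In view of Lemmas~\ref{lem:comp} and~\ref{lem:index}, we can therefore assume that the
residue fields of $B$ are infinite and that the following holds.
\begin{enumerate}
\item[$(*)$] For every prime $\ell$ which divides $2\deg A$ and is invertible in $R$, the torsor $T$ is trivial over
a finite \'etale $B$-algebra $B_\ell$ of degree prime to $\ell$.
\end{enumerate}

We will use the following remark. Let $J$ be a smooth $R$-group with identity component $J^\circ$ such that
$J/J^\circ$ is trivial or is $\ZZ/2\ZZ$. Let $T'$ be a $J^\circ$-torsor over $B$ which is trivial along $e$ and induces the
trivial $J$-torsor. Then $T'$ is trivial. Indeed, as $\Spec B$ is connected, $T'$ is isomorphic to a fiber of
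$J\to J/J^\circ$. This fiber is defined over $R$, and it has an $R$-point, since $e^*T'$ has one.

\smallskip
\noindent\emph{Case} (b). Let $\Sim(A,\sigma)$ be the group of similitudes. There are exact sequences
\begin{gather*}
1\to R_{Z/R}\Gm\to\Sim(A,\sigma)\to\Aut_Z(A,\sigma)\to1,\\
1\to\Iso(A,\sigma)\to\Sim(A,\sigma)\to\Gm\to1,
\end{gather*}
and $G$ is the identity component of $J=\Aut_Z(A,\sigma)$. Let $T_J$ be the $J$-torsor induced by $T$. The obstruction to
lifting $T_J$ to $\Sim(A,\sigma)$ lies in $\Br(Z\otimes_RB)$. It is generically trivial, and so it is trivial, because
$Z\otimes_RB$ is regular. Since $B$ is semilocal, the lift comes from an $\Iso(A,\sigma)$-torsor, that is, from a
unimodular hermitian space $h'$ which is an \'etale form of $h=\langle1\rangle$. The same sequences show that $T_J$ is
trivial over a semilocal $B$-algebra if and only if $h'$ and $h$ are similar over that algebra. Hence they are similar
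over $B_2$, and by Lemma~\ref{lem:odd} they are similar over $B$. Thus $T_J$ is trivial, and $T$ is trivial by the remark.

\smallskip
\noindent\emph{Case} (a). Let $H$, $S$ and $\mu$ be as in~\eqref{eq:table}. We first show that the $H$-torsor
induced by $T$ is trivial. For $H=\GL_1(A)$ this holds because $B$ is semilocal. In the other cases, the induced
$\Iso(A,\sigma)$-torsor is trivial over $B_2$, and hence over $B$ by Lemma~\ref{lem:odd}. By the remark, the induced
$\Iso(A,\sigma)^\circ$-torsor is trivial as well. Since $H$ is either $\Iso(A,\sigma)^\circ$ or an extension of this group
by $\Gm$, our assertion follows.

Consequently, $T\cong\mu^{-1}(\xi)$ for some $\xi\in S(B)$. Let $n$ be the order of $\xi$ in $S(B)/\mu(H(B))$.
We have to show that $n=1$. Applying $\mu$ to scalars, we see that $n$ divides $\deg A$ in the first two rows
of~\eqref{eq:table}, and that $n$ divides $2$ in the last two rows.

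Suppose that a prime $\ell$ divides $n$. We claim that $\xi\in\mu(H(B'))$ for some finite \'etale $B$-algebra $B'$ of degree
prime to $\ell$. If $\ell\in R^\times$, we take $B'=B_\ell$. If $\ell\notin R^\times$, then we are in one of the first two rows, the
period of $A$ is prime to $\ell$, and in the second row $\ell$ is odd. Choose a connected finite Galois extension of $B$
which splits both $Z$ and $A$, and let $B'$ be the ring of invariants of a Sylow $\ell$-subgroup of its Galois group.
The Brauer class of $A\otimes_RB'$ is killed by a power of $\ell$, so it is trivial. In the second row, $Z\otimes_RB'$ is
split by a Galois extension of odd degree, so it is split. Therefore over $B'$ the homomorphism $\mu$ is the determinant
of a general linear group, which is surjective on $B'$-points. This proves the claim.

By Lemmas~\ref{lem:Rtriv} and~\ref{lem:norm} we now have
$$
\xi^{[B':B]}=N_{B'/B}(\xi)\in\mu(H(B)).
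$$
Hence $n$ divides $[B':B]$, which is prime to $\ell$. This contradiction shows that $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in G(R_f)$, $f\ne0$. By Lemma~\ref{lem:Tg} it is enough to prove that $T_g$ is trivial. If $K$ has positive
characteristic, then $B$ contains a field, and this is the equicharacteristic case of the Serre--Grothendieck
conjecture~\cite{FP,Pan}. Assume that $K$ has characteristic $0$.

By Popescu's theorem~\cite{Po}, every regular local ring is a filtered colimit of regular local rings essentially of finite type
over $\ZZ$. Hence there is a local homomorphism $R_0\to R$ from such a ring, such that $f$, $g$, the group $G$ and its
description in terms of Azumaya algebras all come from $R_0$. We can also assume that the hypothesis on the periods
holds over $R_0$. The construction of $T_g$ is functorial for local homomorphisms, so $T_g$ is the pull-back
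of the corresponding torsor constructed from $R_0$. Thus we can assume that $R=R_0$.

Write $G=\prod_iR_{R_i/R}(G_i)$, where each $R_i$ is a connected finite \'etale $R$-algebra and each $G_i$ is as in
Lemma~\ref{lem:triv}. By~\cite[Exp. XXIV, Prop. 8.4]{SGA3} the torsor $T_g$ corresponds to a collection of
$G_i$-torsors $T_i$ over the rings $B_i=B\otimes_RR_i$. Each $B_i$ is a semilocal ring of the integral regular scheme
$C\times_RR_i$. The torsor $T_i$ is trivial over $\Frac B_i$ and along $e_0$, since $T_g$ is trivial over
$U_0\times_C\Spec B$. By Lemma~\ref{lem:triv} all $T_i$ are trivial, and so is $T_g$.
\end{proof}

\section{Proof of Corollaries~\ref{cor:K1} and~\ref{cor:hens}}

\begin{proof}[Proof of Corollary~\ref{cor:K1}]
For a classical group, combine Theorem~\ref{thm:main} with~\eqref{eq:K1R}.

Let $G$ have type $E_8$, and let $L$ be a Levi subgroup of $P$. Since $G$ is adjoint and has no outer automorphisms,
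the center of $L$ is a split torus, and $L^{ad}$ is a product of adjoint groups of inner types $A_n$ and $D_n$.
By Theorem~\ref{thm:main}, purity holds for $L^{ad}$. By Hilbert's Theorem 90, the homomorphism $L\to L^{ad}$ is surjective on
the points over any semilocal $R$-algebra. Hence both the $R$-points of $L^{ad}$ and the rational curves joining its
$K$-points lift to $L$. As all $K$-points of a split torus are $\cR$-equivalent, purity holds for $L$.
Finally, $G(K)=E_P(K)L(K)$ by~\cite[Exp. XXVI, Th. 5.1]{SGA3}, and we conclude by~\eqref{eq:K1R}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hens}]
We use two results of~\cite{GSt} on simply connected semisimple groups with a strictly proper parabolic subgroup.
First, $G(R)/\cR\to G(k)/\cR$ is an isomorphism for any henselian local domain $R$. Second,
$K_1^{G,P}(D)\to K_1^{G,P}(\Frac D)$ is an isomorphism for any henselian discrete valuation
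ring $D$~\cite[Prop. 8.10]{GSt}.

The first result and~\eqref{eq:K1R} show that the left-hand map is an isomorphism. The right-hand map is
surjective by Corollary~\ref{cor:K1}. To prove that it is injective, it is now enough to show that the image in $G(k)$ of
any $g\in G(R)\cap E_P(K)$ lies in $E_P(k)$.

We argue by induction on $\dim R$, the case of a field being clear. Let $\pi$ be a member of a regular system of parameters
of $R$, and let $D$ be the henselization of the localization of $R$ at the prime ideal $\pi R$. By the second result we have
$g\in E_P(D)$. Reducing modulo $\pi$, we see that the image of $g$ in $G(R/\pi R)$ lies in $E_P(\Frac(R/\pi R))$.
The induction hypothesis applies to $R/\pi R$, and this finishes the proof.
\end{proof}

\end{document}
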